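# The knot Floer algebra of a hyperbolic knot: a short proof of formality and comparison

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bae, Kim and Oh showed that the knot Floer algebra of a hyperbolic knot can be computed with the hyperbolic metric, and that its reduced complex is formal. We give a short proof. Instead of constructing a map between the two Floer theories, we compute both. Each complex lives in degrees 0, 1, 2, with all nonconstant chords in degree 2, and this determines the ring. Compactness in the cusp follows from an isoperimetric inequality. The proof also shows that the reduced product vanishes.

## 1. Introduction

Let $K$ be a knot in a closed oriented 3-manifold $M$, and put $N=M\setminus K$. Given a metric $g$ on $N$ and a torus $T\subset N$, a *cord* is a nonconstant geodesic $c:[0,1]\to N$ that meets $T$ perpendicularly at both ends.

Let $H_g=\frac12|p|_g^2$ on $T^*N$. Its time-one chords with ends on the conormal bundle $L=\nu^*T$ are the constant chords at points of $T$ and the lifts $x_c=(c,\dot c^\flat)$ of cords. Following [BKO1, BKO2], the wrapped Floer complex is
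$$CW(\nu^*T;H_g)=C^*(T)\oplus\bigoplus_c\mathbb Z\,x_c ,$$
where $C^*(T)$ is a Morse cochain complex. It has $A_\infty$ operations $\mathfrak m^k$ and cohomology $HW$. The reduced complex $CW/C^*(T)$ has cohomology $\widetilde{HW}$. Its operations $\widetilde{\mathfrak m}^k$ count polygons all of whose chords are nonconstant.

A *cylindrical adjustment* $g_0$ of a smooth metric on $M$ replaces that metric on a punctured tubular neighbourhood $N(K)\setminus K$ by the product cylinder $[0,\infty)\times\partial N(K)$, interpolating in a collar. The *knot Floer algebra* is defined as
$$HW(\partial_\infty(M\setminus K))=HW(\nu^*\partial N(K);H_{g_0})$$
for any such choice. It is independent of the choice by [BKO1, Theorem 1.3], a statement about cylindrical metrics only.

From now on $N$ has a complete hyperbolic metric $h$ of finite volume. Let $\mathscr G$ be the set of oriented geodesics of $h$ that run out of the cusp at both ends. Define a graded ring
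$$\mathcal R=H^*(T^2;\mathbb Z)\oplus\mathbb Z\mathscr G .$$
Here $H^*(T^2)$ is a unital subring, $\mathscr G$ lies in degree 2, and the product of an element of $\mathscr G$ with any element of positive degree is zero.

**Theorem.** *Let $T\subset N$ be any embedded horotorus.*

**(a)** *Every cord of $(T,h)$ has Morse index and nullity zero. The cords correspond bijectively to $\mathscr G$, and to the nontrivial homotopy classes of paths with ends on $T$.*

**(b)** *The $A_\infty$ algebra $CW(\nu^*T;H_h)$ is well defined.*

**(c)** *We have $\mathfrak m^k(x_{c_1},\dots,x_{c_k})=0$ for all $k\ge1$ and all cords $c_1,\dots,c_k$. In particular $\widetilde{\mathfrak m}^k=0$ for every $k$.*

**(d)** *There are isomorphisms of graded rings*
$$HW(\nu^*T;H_h)\;\cong\;\mathcal R\;\cong\;HW(\partial_\infty(M\setminus K))$$
*that match the constant chords with $H^*(T^2)$ and the cords with $\mathscr G$. Graded by Morse index $d$, the group $\widetilde{HW}{}^d(\partial_\infty(M\setminus K))$ is $\mathbb Z\mathscr G$, of infinite rank, for $d=0$, and is zero otherwise.*

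**Gradings.** In [BKO2] a cord is labelled by its Morse index, so it lies in degree $d=0$. The cohomological degree, for which $\mathfrak m^k$ has degree $2-k$, is $2-d$; see (7). The isomorphisms in (d) respect both conventions.

**Previous work.** The main results of Bae, Kim and Oh [BKO2, Theorems 1.1–1.3 and Corollary 1.4] are (a), (b), the vanishing of $\widetilde{\mathfrak m}^k$ for $k\ne2$, and (d) without the middle term $\mathcal R$. Their proof uses Bochner-type calculations and an infinite sequence of cylindrical metrics $h_i$. It constructs continuation maps from $h_i$ to $h$, which need a further non-autonomous $C^0$ estimate, and then analyses their direct limit. Their Remark 1.9, prompted by Viterbo, suggests another route: extending the Floer–Morse isomorphism of [APS] to the open manifold $N$. That route is not carried out, and we know of no other proof.

**What is new.** We need neither continuation maps between different metrics, nor a direct limit, nor a Floer–Morse isomorphism, nor Bochner formulas. One compactness argument and one degree count apply to both metrics. The ring $\mathcal R$ and the vanishing of $\widetilde{\mathfrak m}^2$ are also new; computing this product was left open in [BKO2].

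No result of [BKO2] is used. We borrow two of its ideas: the second variation calculation, and the choice of a cylindrical metric of nonpositive curvature. The general facts of Floer theory that we use are stated in Section 4.

## 2. Two metrics and their cords

The given horotorus bounds a cusp $[0,\infty)\times T^2$, on which $h=da^2+e^{-2a}g_T$ with $g_T$ flat. As usual, we identify the cusp with a punctured tubular neighbourhood of $K$. Consider metrics $g$ that equal $h$ off the cusp and have the form
$$g=da^2+\rho(a)^2g_T,\qquad \rho(a)=1-\int_0^a\zeta(t)e^{-t}\,dt$$
on it. Put $T=\{a=a_0\}$. We treat two cases simultaneously.

* *Hyperbolic case:* $\zeta\equiv1$ and $a_0=0$. Then $g=h$.
* *Cylindrical case:* $\zeta$ is smooth and nonincreasing, equal to 1 near 0 and to 0 on $[1,\infty)$, and $a_0=2$. Call this metric $g_0$.

The metric $g_0$ is a product on $\{a\ge1\}$. Extend its restriction to the compact set $N\setminus\{a>3\}$ to a smooth metric on $M$. Then $g_0$ is a cylindrical adjustment of that extension, with $\partial N(K)=\{a=2\}$. So the cylindrical case computes the knot Floer algebra by definition.

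In both cases $\rho\ge e^{-a}$ and $\rho'\le0\le\rho''$. Thus $g\ge h$, and $g$ is complete. The sectional curvatures on the cusp are convex combinations of $-\rho''/\rho$ and $-(\rho'/\rho)^2$. Hence, for some $\kappa>0$,
$$-\kappa^2\le\sec_g\le0. \tag{1}$$
In particular, in the universal cover $\widetilde N$, geodesics between given points are unique and the distance function is convex on $\widetilde N\times\widetilde N$.

**Lemma 1.** *In both cases the following hold.*

1. *The constant chords form a Morse–Bott family. Every cord has index and nullity zero, and only finitely many cords have length below a given bound.*
2. *There is exactly one cord in each nontrivial homotopy class of paths with ends on $T$, and none in the trivial class. The nontrivial classes correspond to $\mathscr G$, which is infinite.*

*Proof.* **1.** At a constant path the Hessian of the energy is $\int|V'|^2$. Its kernel consists of the constant vectors tangent to $T$, which is the Morse–Bott condition.

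Let $c$ be a cord of length $\ell$. The $a$-lines are geodesics, and going up one never returns to $T$. So $\dot c(0)=-\ell\,\partial_a$ and $\dot c(1)=\ell\,\partial_a$. It follows that $c$ reaches $\{a=0\}$, where the curvature is $-1$.

The second fundamental form of $T$ in the direction $\partial_a$ is $\sigma\,g|_T$, where $\sigma=-\rho'(a_0)/\rho(a_0)\ge0$. For a field $V$ along $c$ tangent to $T$ at both ends, the second variation of energy is therefore
$$\int_0^1\Big(|V'|^2-\langle \mathrm{Rm}(V,\dot c)\dot c,V\rangle\Big)dt+\ell\sigma\big(|V(0)|^2+|V(1)|^2\big).$$
Each contribution is nonnegative. If the sum is zero, then $V$ is parallel, and hence perpendicular to $\dot c$. It must also vanish where the curvature is $-1$, so $V=0$. Thus index and nullity vanish, and cords are isolated. Their lengths are bounded away from zero and $T$ is compact, so finiteness follows.

**2.** Identify $\widetilde N$ with $\mathbb H^3$ as a manifold. The preimage of $\{a\ge a_0\}$ is a union of disjoint horoballs. Homotopy classes of paths with ends on $T$ correspond to deck orbits of ordered pairs $(B,B')$ of these horoballs. The trivial class is $B=B'$. Joining the centres identifies the other classes with $\mathscr G$. There are infinitely many, because the centres are dense in $\partial\mathbb H^3$, whereas finitely many orbits of the lattice fixing $\infty$ form a discrete subset of the plane.

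Each horoball is convex for $g$. To see this, take upper half-space coordinates $(\xi,z)$ with $B=\{z\ge e^{a_0}\}$. Outside $B$ we have $g\ge\rho(a_0)^2|d\xi|^2$. This holds for $1\le z\le e^{a_0}$ because $\rho$ is nonincreasing, and for $z\le1$ because $g\ge h$. So the vertical retraction onto $B$ does not increase length. Since shortest paths are unique, $B$ is convex.

A lifted cord leaves some $B$ along the outward normal and enters some $B'$ along the inward normal. By the first variation formula, the distance between its endpoints has nonnegative derivative in every direction pointing into $B\times B'$. By convexity, these endpoints minimise distance on $B\times B'$. In particular $B\neq B'$.

Conversely, let $B\ne B'$. Pairs in $B\times B'$ at bounded $h$-distance form a compact set, and $g\ge h$, so the minimum of the distance is attained. Every minimiser gives a cord. The set of minimisers is convex, and it is discrete by part 1. It is therefore a single point. ∎

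## 3. Compactness

Write $\pi:T^*N\to N$ for the projection, $H=H_g$, $\theta=p\,dq$ and $\omega=-d\theta$. Define $X_H$ by $\omega(X_H,\cdot)=dH$. Lengths in $T^*N$ are measured in the Sasaki metric $|\dot q|^2+|\nabla_tp|^2$.

The hyperbolic cusp has injectivity radius zero. This does no harm, because loops in a Floer polygon are contractible and so satisfy the following inequality.

**Lemma 2.** *A contractible loop $\gamma$ of length $\ell$ in $\{|p|\le R\}$ satisfies*
$$\Big|\int_\gamma\theta\Big|\le(1+R+R\kappa)\,\ell^2 .$$

*Proof.* Lift $\gamma$ to a loop $(q(t),p(t))$ in $T^*\widetilde N$. Choose $o$ at distance $\ell+1$ from $q(0)$ in the direction opposite to $p(0)$, or in any direction if $p(0)=0$. The function $F=|p(0)|\,d(\cdot,o)$ satisfies $dF_{q(0)}=p(0)$.

Along $q$ we have $d(\cdot,o)\ge1$. By (1) and Hessian comparison, $|\nabla^2F|\le R\kappa\coth\kappa\le R(1+\kappa)$ there. Integrating the covariant derivative of $p-dF$ gives $|p-dF|\le(1+R+R\kappa)\ell$ along the loop. Finally, $\int_\gamma\theta=\int(p-dF)(\dot q)\,dt$. ∎

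### Floer polygons

As in [BKO1, BKO2], we represent a disc with $k+1$ boundary punctures as a slit domain $\Sigma$. This is the strip $\mathbb R\times[0,1]$, with coordinates $(s,t)$ and complex structure $j$, cut along $k-1$ horizontal rays that extend to $s=-\infty$. The inputs are at $s=-\infty$ and the output is at $s=+\infty$. A *Floer polygon* is a map $u:(\Sigma,\partial\Sigma)\to(T^*N,L)$ that converges to chords at the ends and satisfies
$$J\circ Du=Du\circ j,\qquad Du:=du-X_H\otimes\beta. \tag{2}$$

For the operations $\mathfrak m^k$ one takes $\beta=dt$. To include the unit, we allow any bounded one-form $\beta$ that has $d\beta\ge0$, vanishes along $\partial\Sigma$, and is a constant multiple of $dt$ on each end. Let $w_i$ be its integral across the $i$-th end, where $i=0$ is the output. The chord at that end is reparametrised to take time $w_i>0$. An input may instead be *capped*: there $\beta=0$, and $u$ extends smoothly over the puncture.

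The compatible almost complex structure $J$ may depend on the point of $\Sigma$. We require two conditions.

* On each disc bundle $\{|p|\le R\}$, the metrics $\omega(\cdot,J\cdot)$ are uniformly equivalent to the Sasaki metric.
* Outside some disc bundle, $J$ is of contact type: $\theta=\lambda\,dH\circ J$ for a function $\lambda>0$.

These hold for the Sasakian structure $J_g$, for its fibrewise rescalings used in [BKO2], and for the usual small perturbations that achieve transversality. For each $k$, the bounds on $\beta$, $J$ and $w_i^{\pm1}$ are taken uniform over the domains.

**Proposition 3.** *In both cases of Section 2, the Floer polygons with given inputs have bounded energy and outputs of bounded length, and they all lie in one compact subset of $T^*N$.*

Step 2 below is a form of the integrated maximum principle [AS, Lemma 7.2]. Step 3 adapts Gromov's monotonicity argument (see [S], and [G] for Floer trajectories).

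*Proof.* The letter $C$ denotes positive constants that depend only on the lengths of the inputs and on the bounds for the data.

*Step 1: energy.* Put $y=H\circ u$ and $e=\omega(Du(\partial_s),Du(\partial_t))$. Then $e\ge0$ by (2), and
$$e\,ds\wedge dt=u^*\omega+dy\wedge\beta=d(y\beta-u^*\theta)-y\,d\beta. \tag{3}$$
A chord of duration $w$ over a geodesic of length $\ell$ has $|p|=\ell/w$ and action $\int(H\,dt-\theta)=-\ell^2/2w$. Since $\theta|_L=0$, Stokes' theorem gives
$$0\le\int_\Sigma e\;\le\;\sum_{i\ge1}\frac{\ell_i^2}{2w_i}-\frac{\ell_0^2}{2w_0}, \tag{4}$$
where capped inputs are omitted. This bounds the energy and $\ell_0$.

*Step 2: the fibre direction.* Choose $y_0>0$ above the values of $H$ on all the possible asymptotic chords, and so large that $J$ is of contact type on $\{H\ge y_0\}$. Since $\theta(X_H)=2H$, equation (2) gives
$$u^*\theta=\lambda\,dy\circ j+2y\beta\qquad\text{on }\{y\ge y_0\}.$$
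Take a smooth function $\phi$ that vanishes on $(-\infty,y_0]$ and has $\phi'>0$ on $(y_0,\infty)$. Define $\psi\ge0$ by $\psi(y_0)=0$ and $\psi'(y)=\phi(y)+2y\phi'(y)$. By (3),
$$d\big(\psi(y)\beta-\phi(y)\,u^*\theta\big)=\big(\phi(y)\,e+\lambda\phi'(y)|dy|^2\big)\,ds\wedge dt+\psi(y)\,d\beta .$$
The one-form on the left vanishes along $\partial\Sigma$ and near the uncapped ends, so the total integral is zero. Every term on the right is nonnegative. Hence $dy=0$ wherever $y>y_0$. As $\Sigma$ is connected and $y<y_0$ near the output, we get $y\le y_0$ everywhere. That is, $|p|\le R:=\sqrt{2y_0}$.

*Step 3: the cusp direction.* Put $f=1+|du|$. By Step 2 we have $|Du|^2\le Ce$, $|X_H\otimes\beta|\le C$ and $|dy|=|dH\circ Du|\le C\sqrt e$. Together with (3), these give
$$f^2\le C(1+e),\qquad e\le2\,\omega(\partial_su,\partial_tu)+C. \tag{5}$$

Fix a smooth proper function $b:N\to[0,\infty)$ with $b|_T=0$ and $|db|\le1$; a suitable function of $a$ will do. Let $m=\sup b\circ\pi\circ u$, which is finite because $u$ converges at the ends. We must bound $m$, and may assume $m>0$.

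Choose a point $(s_0,t_0)$ where $b\circ\pi\circ u>m/2$. For $0<r<m/2$ put
$$\Phi=b\circ\pi\circ u+1-\sqrt{1+(s-s_0)^2},\qquad \Omega_r=\{\Phi\ge r\},\qquad A(r)=\int_{\Omega_r}f^2 .$$
The set $\Omega_r$ contains a neighbourhood of $(s_0,t_0)$. It lies in $\{|s-s_0|\le m+1\}$, and it misses $\partial\Sigma$ because $\Phi\le0$ there. So it is a compact subset of the plane of area at most $2(m+1)$. By (4) and (5),
$$0<A(r)\le C(1+m). \tag{6}$$

Let $r$ be a regular value of $\Phi$, and put $\Lambda(r)=\int_{\partial\Omega_r}f$. This number bounds both the length of $\partial\Omega_r$ and the length of its image under $u$. Each boundary circle is contractible in $\Sigma$, so Lemma 2 applies to its image. Using (5), Stokes' theorem and the planar isoperimetric inequality, we obtain
$$A(r)\le C\Big(\operatorname{area}(\Omega_r)+\Big|\int_{\partial\Omega_r}u^*\theta\Big|\Big)\le C\Lambda(r)^2 .$$
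On the other hand $|d\Phi|\le f$, so the coarea formula gives
$$-A'(r)=\int_{\partial\Omega_r}\frac{f^2}{|d\Phi|}\ge\Lambda(r).$$
By Sard's theorem, the nonincreasing function $\sqrt A$ therefore has derivative at most $-1/C$ almost everywhere on $(0,m/2)$. Integrating and using (6) gives $m\le C\sqrt{1+m}$, so $m\le C$.

Thus $u$ lies in the compact set $\{|p|\le R,\ b\circ\pi\le C\}$. ∎

## 4. Proof of the theorem

The form $\omega$ is exact, $\theta$ vanishes on $L$, and $L\cong T^2\times\mathbb R$ is spin and canonically graded. Proposition 3 confines solutions of (2) to compact sets. With Lemma 1, it also leaves only finitely many generators as possible outputs for given inputs.

These are the only points at which the ends of the ambient manifold enter the standard construction of wrapped Floer theory [A, AS, BKO1]. So that construction applies to both metrics, which proves (b). We use the following general facts about it. None of them involves hyperbolic geometry.

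**(F1) Degrees.** The operation $\mathfrak m^k$ has degree $2-k$. Here $C^i(T)$ has degree $i$, and a nondegenerate chord $x$ has degree $|x|=\frac12\dim N-\mu(x)$. The number $\mu(x)$ is its Robbin–Salamon index in a trivialisation preserving the vertical subbundle, with the sign convention of [APS].

**(F2) The Morse index theorem** ([D]; [APS, Corollary 4.2]). A nondegenerate cord satisfies $\operatorname{ind}(c)=\mu(x_c)+\dim T-\frac12\dim N$. This is a statement about the linearised equation along $c$ alone.

**(F3) Constant chords** (see [R, Theorems 6.13 and 6.14]). The ring $HW$ is unital, $C^*(T)$ is a subcomplex, and its inclusion induces a unital ring homomorphism $H^*(T)=H^*(L)\to HW$.

In the present model, (F3) reflects the fact that, by (4), a polygon whose inputs are all constant or capped is itself constant. The usual proof of unitality glues a cap into a triangle. It uses only solutions of (2), which Proposition 3 covers.

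Combining (F1) and (F2) gives
$$|x_c|=\dim T-\operatorname{ind}(c). \tag{7}$$
As a check on conventions, this formula gives the familiar gradings $H_{-*}(\Omega Q)$ for a cotangent fibre of a closed $n$-manifold $Q$, and $H_{n-*}(Q)$ for its zero section. The same shift by $\dim T$ appears in the product on the homology of path spaces [HO].

Now let $(g,T)$ be either of the two cases of Section 2. By Lemma 1 and (7),
$$CW(\nu^*T;H_g)=C^*(T)\oplus\mathbb Z\mathscr G,$$
with $\mathscr G$ in degree 2. **The whole complex therefore vanishes above degree 2.**

The element $\mathfrak m^k(x_{c_1},\dots,x_{c_k})$ has degree $2k+(2-k)=k+2\ge3$, so it is zero. Equivalently, every moduli space with these inputs has negative virtual dimension. This holds for the Sasakian structure and for all its perturbations. Taking $g=h$ proves (c), and Lemma 1 gives (a).

In particular $\mathfrak m^1x_c=0$. Since $C^*(T)$ is a subcomplex, it follows that
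$$HW(\nu^*T;H_g)=H^*(T)\oplus\mathbb Z\mathscr G,\qquad \widetilde{HW}(\nu^*T;H_g)=\mathbb Z\mathscr G ,$$
and every generator of the reduced group has Morse index zero.

By (F3), $H^*(T)$ is a subring containing the unit. The product of $x_c$ with a class of positive degree, in either order, has degree at least 3 and so vanishes. Hence $HW(\nu^*T;H_g)\cong\mathcal R$ as graded rings.

For $g=h$ this ring is $HW(\nu^*T;H_h)$. For $g=g_0$ it is $HW(\partial_\infty(M\setminus K))$. This proves (d). ∎

**Remark.** The comparison isomorphism is explicit. It is the identity on $H^*(T^2)$, and it sends each hyperbolic cord to the unique $g_0$-cord joining the same ordered pair of lifted cusps. It is thus canonical up to the signs of the generators $x_c$.
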